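# Near-Universal Optimality for Planar Range Searching by Merging Convex Hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ points and $n$ triangles in the plane, one can count the points in every triangle in about $n^{4/3}$ time. Many inputs are far easier. A universally optimal algorithm would match, on every input, the best algorithm designed for that input. Such algorithms are known for planar convex hulls, where at most a logarithmic factor is at stake. Afshani, Barbay and Chan [JACM'17] asked for some form of this guarantee for problems beyond $n\log n$, and named offline triangular range searching.

We give such a guarantee. As van der Hoog, Rotenberg and Rutschmann [ESA'25] do for convex hulls, we leave the model of computation unrestricted and require the output to contain witnesses. We show that one deterministic algorithm is within a factor $O(\log^5 n)$ of every such algorithm on every input. It merges convex hulls along a binary tree and remembers its results. It uses no cuttings or simplicial partitions.

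On every input, this algorithm is also within a polylogarithmic factor of the smallest biclique cover, and hence of every partitioning algorithm for Hopcroft's problem. On some inputs it takes $O(n^{1+\varepsilon})$ time while all partitioning algorithms need $\Omega(n^{7/6})$.

## 1 Introduction

Range searching is one of the basic problems of computational geometry. In its offline planar form, we receive $n$ points and $m$ triangles or halfplanes, and we count the points in each of them. For $m=n$, algorithms based on cuttings take about $n^{4/3}$ time [4, 12], and there are nearly matching lower bounds in restricted models [6, 9]. These bounds say little about a particular input. The points may lie on a few convex chains, or the triangles may rarely cross, and such structure can save a polynomial factor.

Afshani, Barbay and Chan [1] introduced a guarantee that accounts for all structure at once. Fix an instance $Z$, and let $\operatorname{time}(A,\pi)$ be the running time of an algorithm $A$ on an ordering $\pi$ of $Z$. The *universal* running time is

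$$\operatorname{universal}(A,Z):=\max_{\pi}\ \operatorname{time}(A,\pi).$$

An algorithm is *universally optimal* if, for each $Z$, no correct algorithm improves this quantity by more than a constant factor. They obtain such algorithms for convex hulls in two and three dimensions, in a multilinear decision tree model. Van der Hoog, Rotenberg and Rutschmann [10] remove this restriction in the plane by requiring a witness triangle for each internal point. Later work also accounts for presorted input [8, 11].

All these results save at most a logarithmic factor over the worst case. The concluding discussion of [1] asks for some form of instance optimality for harder problems, such as offline triangular range searching. Decision trees cannot supply a polynomially larger lower bound. A tree designed for $Z$ can sort its input and compare it with a stored copy of $Z$, using $O(|Z|\log|Z|)$ tests.

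**Contribution.** We answer this question for triangle counting, up to a polylogarithmic factor, by specifying the output as in [10]. A witness that a point avoids a side of a triangle is a chain of nested polygons. Witnesses may share polygons, so together they form a network.

We define a quantity $\Phi$, the number of distinct ways in which the queries cut the dyadic vertical slabs of the point set. We prove that every witness network has size at least $\Phi$, and that $\Phi$ time suffices, both up to polylogarithmic factors and the input size. Thus one fixed family of vertical slabs is nearly as good as any hierarchy of polygons tailored to the input. The main step is an uncrossing lemma (Lemma 12).

We also compare our algorithm with algorithms that output no witnesses: partitioning algorithms and two kinds of semigroup programs. We do not obtain a constant ratio, and we make no claim about arbitrary algorithms without witnesses.

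## 2 Preliminaries

Let $P$ be a set of $n\ge2$ weighted points and $E$ a set of $m\ge2$ non-vertical *query segments*. A full line also counts as a segment. Put $N=n+m$. The *slab* of $e\in E$ is the union of the vertical lines that meet $e$. We identify a non-vertical line with its linear function, and we write $e$ also for the function of the line supporting $e$.

We assume general position. The points have distinct $x$-coordinates, no three are collinear, and none lies on the supporting line of a query or on the boundary of its slab.

**The range searching problem.** For every $e\in E$, we must compute the total weight of the points in the slab of $e$ that lie below $e$. For lines, this is halfplane range searching, and the weights may come from any semigroup. If the weights come from a commutative group, as in counting, then the weight in a triangle is the sum of the answers for its upper sides minus the sum for its lower sides.

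**Formalising output.** Fix any constant $c\ge5$. A *region* is a convex polygon with at most $c$ corners, possibly degenerate. In particular, a point is a region.

**Definition 1.** A *witness network* for $(P,E)$ is a directed acyclic graph whose nodes are the points of $P$, the segments of $E$, and any further regions, such that:

- every arc leads from a region to a region that contains it, or to a query segment that is disjoint from it;
- for every $e\in E$ and every $p\in P$ in the slab of $e$, there is a path from $p$ to $e$.

We define $\operatorname{OPT}(P,E)$ as $n+m$ plus the minimum number of arcs in a witness network.

Each arc can be checked in constant time, and a path certifies on which side of $e$ the point $p$ lies. Regions may overlap, their corners are arbitrary, and the depth is unrestricted. Joining points directly to segments shows that $nm$ arcs always suffice.

**Algorithms.** An algorithm is *correct* if, on every input, it outputs the answers and a witness network. We assume only that one step reads or writes $O(1)$ items. Our own algorithm runs on a real RAM.

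**Observation 2.** Every correct algorithm takes $\Omega(\operatorname{OPT}(P,E))$ time on every ordering of $(P,E)$.

**Prior work.** Classical algorithms divide the input until a whole group of points is separated from a whole group of queries.

**Definition 3.** A *biclique* is a pair $(Q,F)$ with $Q\subseteq P$ and $F\subseteq E$ such that the convex hull of $Q$ avoids every segment in $F$. Its size is $|Q|+|F|$. A *cover* is a family of bicliques whose products $Q\times F$ contain every pair $(p,e)$ with $p$ in the slab of $e$. Let $\mu(P,E)$ be the minimum total size of a cover.

*Hopcroft's problem* asks whether any of $n$ points lies on any of $m$ lines. Erickson [9] formalises the divide-and-conquer algorithms for it as *partitioning algorithms*. He shows that each of them takes $\Omega(\mu(P,E))$ time on every input without incidences. The algorithm of Matoušek [12] yields, as explained in [9],

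$$\mu(P,E)\le (n^{2/3}m^{2/3}+n+m)\log^{O(1)}N. \tag{1}$$

This bound passes from lines to segments by taking supporting lines.

We use several earlier ideas. Hulls are merged as by Overmars and van Leeuwen [13]. Representing a face of an arrangement by two hulls is standard [7, 15]. Sharing sums between pieces of lines in dyadic slabs underlies the fast approximate Radon transform on a grid [3]. Our final counting step resembles the bound on the number of substrings generated by a grammar [5].

Our main result is the following.

**Theorem 4.** Algorithm 1 is deterministic and correct, and runs in $O(\operatorname{OPT}(P,E)\log^5N)$ time. Hence, for every $(P,E)$ and every correct algorithm $A$, its universal running time is $O(\log^5N)\cdot\operatorname{universal}(A,(P,E))$. This holds even if it must answer each query before it sees the next.

In the next two theorems, the competitor need not output witnesses.

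**Theorem 5.** Algorithm 1 runs in $O((N+\mu(P,E))\log^6N)$ time. For every $\varepsilon>0$, there are arbitrarily large inputs of $n$ points and $\Theta(n)$ lines on which it takes $O(n^{1+\varepsilon})$ time while $\mu(P,E)=\Omega(n^{7/6})$.

By (1), the algorithm therefore also attains the classical worst-case bound up to logarithmic factors.

**Theorem 6.** Let $E$ consist of lines.

1. Let the weights be the generators of a free semigroup, multiplied from left to right. If some straight-line program computes all non-empty answers with $s$ multiplications, then Algorithm 1 takes $O((N+s)\log^3N)$ time.
2. Consider an addition circuit with $s$ wires in which every point has a path to every line above it. Suppose that each inner gate has a region that contains the points reaching the gate and lies below the lines reached from it. Then Algorithm 1 takes $(N+s)\,2^{O(\sqrt{\log N\log\log N})}$ time.

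The second part includes circuits for idempotent semigroups, and its regions need not be nested.

## 3 Creating a universal lower bound

Sort $P$ by $x$-coordinate. The *slab tree* is the binary tree obtained by repeatedly halving this order. A node $I$ has a set $P_I$ of consecutive points, whose extreme $x$-coordinates are $\alpha_I\le\beta_I$. Its slab is $[\alpha_I,\beta_I]\times\mathbb R$. A query *spans* $I$ if its slab contains that of $I$. The nodes spanned by a query are the descendants of $O(\log n)$ *maximal* spanned nodes, where a node counts as its own descendant.

**Definition 7.** If $e$ spans $I$, its *trace* $\tau_I(e)$ is the set of points of $P_I$ below $e$. We count the distinct traces over all nodes:

$$\Phi(P,E):=\sum_I\big|\{\tau_I(e)\ :\ e\in E\text{ spans }I\}\big|.$$

**Theorem 8.** We have $\Phi(P,E)=O(\operatorname{OPT}(P,E)\log^3N)$. Thus every correct algorithm $A$ satisfies

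$$\operatorname{universal}(A,(P,E))\in\Omega\big(N+\Phi(P,E)/\log^3N\big).$$

Fix a witness network with $s\le nm$ arcs. We would like to charge only a few traces to each arc. The obstacle is that two arcs may bring together point sets that interleave in $x$-order, so that their union is new in many slabs. We will rebuild the traces from sets that cannot interleave in this way.

### 3.1 Roofs and their populations

For lines $\delta$ and $\gamma$, write $\delta\le_I\gamma$ if $\delta\le\gamma$ on $[\alpha_I,\beta_I]$. Equivalently, this inequality holds at both $\alpha_I$ and $\beta_I$.

**Definition 9.** The set $\Gamma_I$ of *roofs* of a node $I$ is obtained from the arcs whose tail has a corner in the slab of $I$:

- if the head is a region that meets the slab but has no corner in it, we take the line that bounds this region from above within the slab;
- if the head is a query that spans $I$, we take its supporting line.

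The slabs at one depth are disjoint. Each arc therefore contributes at most $c$ roofs per depth, and

$$\sum_I|\Gamma_I|=O(s\log n). \tag{2}$$

**Definition 10.** For any non-vertical line $\gamma$, we define its *population* $V_I(\gamma)\subseteq P_I$ recursively. At a leaf, it contains the single point of $P_I$ if and only if that point lies on or below $\gamma$. At an inner node,

$$V_I(\gamma):=\bigcup_{J\text{ child of }I}\ \ \bigcup_{\delta\in\Gamma_J,\ \delta\le_J\gamma}V_J(\delta).$$

For a set $X$ of lines, let $V_I(X):=\bigcup_{\gamma\in X}V_I(\gamma)$.

By induction, all points of $V_I(\gamma)$ lie on or below $\gamma$. A population may miss many of the points below its line. For a query it misses none.

**Lemma 11.** If $e\in E$ spans $I$, then $V_I(e)=\tau_I(e)$.

*Proof.* This is immediate for a leaf, so let $I$ be an inner node. Let $p\in\tau_I(e)$, and take a path $\{p\}=R_0\subseteq R_1\subseteq\dots\subseteq R_k$ to $e$ in the network. The part of $R_k$ in the slab of $e$ is convex, avoids $e$, and contains $p$. Hence it lies below $e$.

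Let $I_0,\dots,I_h=I$ be the path in the slab tree from the leaf of $p$ to $I$. Let $i_j$ be the least index for which $R_{i_j}$ has no corner in the slab of $I_j$. This region meets that slab, as it contains $p$. Let $\delta_j$ be the line that bounds it from above there. If no such index exists, put $i_j=k+1$ and $\delta_j=e$.

We have $i_j\ge1$, and $R_{i_j-1}$ has a corner in the slab of $I_j$. Thus $\delta_j\in\Gamma_{I_j}$. The slabs grow with $j$, so $i_j\le i_{j+1}$. As the regions are nested and lie below $e$ within its slab,

$$\delta_j\le_{I_j}\delta_{j+1}\quad\text{and}\quad\delta_j\le_{I_j}e\qquad\text{for }0\le j<h.$$

The point $p$ lies on or below $\delta_0$. The first inequality now gives $p\in V_{I_j}(\delta_j)$ for all $j$, by induction. The second, for $j=h-1$, gives $p\in V_I(e)$. ∎

### 3.2 Uncrossing populations

Although populations omit points, two of them still cross at most once, in the same direction as their lines.

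**Lemma 12.** Let $p\in V_I(\gamma)\setminus V_I(\gamma')$ lie to the left of $q\in V_I(\gamma')\setminus V_I(\gamma)$. Then

$$\gamma(\alpha_I)>\gamma'(\alpha_I)\quad\text{and}\quad\gamma(\beta_I)<\gamma'(\beta_I).$$

*Proof.* We use induction over the slab tree. For a leaf there is nothing to prove. By linearity, it suffices to find $x<x'$ in $[\alpha_I,\beta_I]$ with $\gamma(x)>\gamma'(x)$ and $\gamma(x')<\gamma'(x')$.

First, suppose that $p$ belongs to the left child $J$ and $q$ to the right child $J'$. If $\gamma\le_J\gamma'$, then Definition 10 would put $p$ in $V_I(\gamma')$. So $\gamma>\gamma'$ somewhere in the slab of $J$. Symmetrically, $\gamma<\gamma'$ somewhere in the slab of $J'$.

Otherwise, $p$ and $q$ belong to the same child $J$. Choose roofs $\delta,\delta'\in\Gamma_J$ with

$$\delta\le_J\gamma,\quad p\in V_J(\delta),\qquad \delta'\le_J\gamma',\quad q\in V_J(\delta').$$

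Since $p\notin V_I(\gamma')$, we have $p\notin V_J(\delta')$ and $\delta\not\le_J\gamma'$. Likewise, $q\notin V_J(\delta)$ and $\delta'\not\le_J\gamma$. By induction,

$$\delta(\alpha_J)>\delta'(\alpha_J)\quad\text{and}\quad\delta(\beta_J)<\delta'(\beta_J).$$

The second inequality gives $\delta(\beta_J)<\gamma'(\beta_J)$. So $\delta\le_J\gamma'$ must fail at $\alpha_J$, and

$$\gamma(\alpha_J)\ge\delta(\alpha_J)>\gamma'(\alpha_J).$$

The first inequality gives $\delta'(\alpha_J)<\gamma(\alpha_J)$. So $\delta'\le_J\gamma$ must fail at $\beta_J$, and $\gamma'(\beta_J)\ge\delta'(\beta_J)>\gamma(\beta_J)$. ∎

We call the union of two point sets a *splice* if there is a vertical line, the *cut*, such that the union agrees with one set on its left and with the other on its right.

**Lemma 13.** Let $X,Y$ be sets of lines and let $x\in\{\alpha_I,\beta_I\}$. If $\gamma(x)\le\gamma'(x)$ for all $\gamma\in X$ and $\gamma'\in Y$, then $V_I(X)\cup V_I(Y)$ is a splice.

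*Proof.* Put $T=V_I(X)\setminus V_I(Y)$ and $T'=V_I(Y)\setminus V_I(X)$. If $x=\alpha_I$, then Lemma 12 shows that no point of $T$ lies to the left of a point of $T'$. If $x=\beta_I$, it shows that no point of $T'$ lies to the left of a point of $T$. In both cases, a vertical line separates $T$ from $T'$, and we take it as the cut. ∎

We evaluate Definition 10 with a standard range tree. Sort $\Gamma_J$ by height at $\alpha_J$, and build a balanced binary tree on this order. At each of its nodes, sort the roofs by height at $\beta_J$. Call each non-empty prefix of such a list a *canonical set*. There are $O(|\Gamma_J|\log N)$ canonical sets.

**Observation 14.** For any line $\gamma$, the set $\{\delta\in\Gamma_J:\delta\le_J\gamma\}$ is a union of $O(\log N)$ canonical sets. These come from disjoint intervals of the order at $\alpha_J$.

### 3.3 Counting traces

*Proof of Theorem 8.* Let $\Gamma_I^+$ consist of $\Gamma_I$ and the lines of all queries for which $I$ is a maximal spanned node. By (2), $\sum_I|\Gamma_I^+|=O((s+m)\log n)$.

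We visit the slab tree from the leaves up. At each node $J$, we list the following subsets of $P_J$, in this order.

1. The sets $V_J(\gamma)$ for $\gamma\in\Gamma_J^+$.
2. The populations of the canonical sets of $\Gamma_J$. We extend each prefix by one roof at a time. Each extension is a splice, by Lemma 13 at $\beta_J$.
3. If $J$ has a parent $I$, the sets $V_I(\gamma)\cap P_J$ for $\gamma\in\Gamma_I^+$. For each, we unite the populations of the canonical sets from Observation 14 in their order, listing all partial unions. Each step is a splice, by Lemma 13 at $\alpha_J$.

In total, we list $O((s+m)\log n)$ sets of the first kind and perform $O((s+m)\log^2N)$ splices.

Initially, mark the pair $(K,\emptyset)$ for every node $K$. When a set $T$ is listed at $J$, mark $(K,T\cap P_K)$ for every descendant $K$ of $J$.

A set of the first kind marks at most one new pair. Indeed, its restriction to each child is empty or was listed there. A splice marks a new pair only if $P_K$ has points on both sides of the cut. There are $O(\log n)$ such nodes $K$. Hence we mark $O(n+(s+m)\log^3N)$ pairs.

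Finally, let $e$ span $K$, and let $I$ be the maximal ancestor of $K$ that it spans. By Lemma 11, $\tau_K(e)=V_I(e)\cap P_K$. So $(K,\tau_K(e))$ is marked, which bounds $\Phi(P,E)$. The second claim follows from Observation 2. ∎

## 4 Analysing the algorithm

**High-level overview.** We build the slab tree and give each node an empty dictionary. The dictionary of $I$ will hold one *record* for each trace $\tau$ seen at $I$. A record stores the weight of $\tau$, the upper hull of $\tau$, and the lower hull of $P_I\setminus\tau$.

To answer a query $e$, we call Algorithm 1 at each maximal node spanned by $e$, and combine the returned weights from left to right.

**Algorithm 1:** Trace(node $I$, query $e$ spanning $I$)

1. If the dictionary of $I$ has a record for $\tau_I(e)$, return it.
2. If $I$ is a leaf, create the record by comparing its point with $e$.
3. Otherwise, call Trace on both children. Create the record by combining their weights, merging their upper hulls, and merging their lower hulls.
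4. Insert the record into the dictionary of $I$ and return it.

### 4.1 Runtime analysis

We store a hull as a balanced tree whose leaves are its edges. A hull with one vertex has a single leaf. Each tree node stores the first and last edge of its chain.

Two upper hulls that are separated by a vertical line can be merged in $O(\log n)$ time [13]. One finds their common tangent, the *bridge*, splits both hulls at its endpoints, and concatenates the outer parts with the bridge. We copy every modified inner node. A split or merge thus creates $O(\log n)$ nodes and leaves its operands intact. Lower hulls are symmetric.

It remains to perform line 1 without computing the trace.

**Lemma 15.** A dictionary supports lookups and insertions in $O(\log^2N)$ amortised time.

*Proof.* Two extreme-point queries on the hulls of a record decide in $O(\log n)$ time whether it is the record of $e$. We keep the records for $\emptyset$ and $P_I$ apart and test them directly. For any other trace $\tau$, define

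$$f(a)=\max_{(x,y)\in\tau}(y-ax),\qquad g(a)=\min_{(x,y)\in P_I\setminus\tau}(y-ax).$$

A line $y=ax+b$ avoids $P_I$ and has trace $\tau$ exactly when its dual point $(a,b)$ lies in the *cell*

$$C_\tau=\{(a,b):f(a)<b<g(a)\}.$$

The cells are open, convex and pairwise disjoint.

When $e$ creates a record, we join its dual point to the leftmost and rightmost vertices of $C_\tau$. If the cell is unbounded on one of these sides, we use a ray within the cell, parallel to the outermost piece of $f$ on that side. We call the resulting two-piece curve the *spine*. Apart from its ends, it lies in $C_\tau$, and it meets every vertical line that meets $C_\tau$.

To compute the spine, note that $g-f$ is concave, is positive at the slope of $e$, and can be evaluated in $O(\log n)$ time. Its breakpoints are the slopes of the edges of the two hulls. Binary searches over these slopes find its zeros, if any, in $O(\log^2n)$ time.

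We store the spines for vertical ray shooting. The static structure of [14], combined with the logarithmic method [2], gives $O(\log^2N)$ query time and amortised insertion time.

For a lookup, we shoot up and down from the dual point of the query. If this point lies in a stored cell, then so does the vertical segment joining it to the spine of that cell. That spine is therefore hit first in one of the two directions. We test the at most two candidates. ∎

### 4.2 Producing witnesses

Fix a horizontal line below $P$, the *floor*. Consider a chain of consecutive edges of an upper hull. Its *tent* consists of the points in its slab that lie on or above the floor, and on or below the lines of its first and last edges. The tent of a single vertex is the vertical segment joining it to the floor. A tent has at most five corners.

**Observation 16.** The tent of a chain contains the tents of its subchains. Moreover, let a line pass on or above the chain, and let an end of the chain be a vertex nearest to this line. Then the tent lies on or below the line, and strictly below it if the chain does.

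Both claims hold because the slopes decrease along the chain. For the second, the supporting line of the edge at the nearest end comes no closer to the given line as it crosses the slab.

**Lemma 17.** Algorithm 1 can output a witness network with $O(\log n)$ additional time per call.

*Proof.* We treat points below the queries. Points above them are handled symmetrically with the lower hulls.

Every node of a hull tree becomes a region, namely its tent, and receives arcs from its children. We maintain that each point of a stored trace has a path to a leaf of the hull tree of that trace. In line 2, we add an arc from the point to its tent.

In line 3, if one hull is empty, we reuse the other. Otherwise, the merge discards a chain from each hull, possibly empty. We count a one-vertex hull as discarded. Each discarded chain lies under the bridge and has an end at an endpoint of the bridge. By Observation 16, its tent lies in the tent of the bridge. We add an arc from the root of its split-off tree to the new leaf of the bridge. This maintains the invariant.

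For each record returned at a maximal node spanned by $e$, we split its upper hull at a vertex nearest to $e$. The tents of the parts lie strictly below $e$, and we add arcs from them to $e$. Every point below $e$ now has a path to $e$. ∎

### 4.3 A universal upper bound

**Theorem 18.** On every ordering of $(P,E)$, Algorithm 1 outputs the answers and a witness network in time

$$O\big(n\log n+(\Phi(P,E)+m\log n)\log^2N\big).$$

*Proof.* Building the slab tree takes $O(n\log n)$ time. There are $O(m\log n)$ initial calls. A call recurses only if it creates a record, and exactly $\Phi(P,E)$ records are created. There are thus at most $2\Phi(P,E)$ further calls. By Lemmas 15 and 17, each call takes $O(\log^2N)$ amortised time. ∎

The algorithm also solves Hopcroft's problem. If a query passes through a point, then the strict tests fail at every node containing that point. The recursion reaches its leaf, where we report the incidence and stop.

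## 5 Showing near-universal optimality

The lower and upper bounds involve the same quantity, so we can combine them.

*Proof of Theorem 4.* Substituting Theorem 8 into Theorem 18 gives the running time $O(\operatorname{OPT}(P,E)\log^5N)$. Observation 2 gives the comparison with every correct algorithm. The algorithm never inspects a later query. ∎

### 5.1 Comparing with partitioning algorithms

**Lemma 19.** $\operatorname{OPT}(P,E)=O(N+\mu(P,E)\log n)$.

*Proof.* Consider a biclique $(Q,F)$ of a cover. Build the trees of the upper and lower hulls of $Q$, with tents and arcs as in Lemma 17. In each tree, join every point of $Q$ to a leaf whose tent contains it. This takes $O(|Q|)$ arcs.

For each $e\in F$, some non-vertical line strictly separates $e$ from $Q$. Suppose that $Q$ lies below this line; the other case is symmetric. Split the upper hull at a vertex nearest to the line. By Observation 16, the resulting tents avoid $e$, and we join them to $e$. This takes $O(\log n)$ arcs. ∎

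The converse fails by a polynomial factor.

**Lemma 20.** Fix a power of two $k\ge2$. There are arbitrarily large inputs of $n$ points and $\Theta(n)$ lines with $\Phi(P,E)=O(n^{1+1/(3k)})$ and $\mu(P,E)=\Omega(n^{7/6})$.

*Proof.* Let $q\ge2$ be a power of two, let $M=kq^2$, and write $[t]=\{0,\dots,t-1\}$. Choose $\theta>0$ sufficiently small in terms of $k$ and $q$. For integer vectors with digits indexed by $[k]$, put

$$\langle z\rangle=\sum_{i\in[k]}z_i\theta^i,\qquad (a*x)_i=\sum_{j\le i}a_jx_{i-j}.$$

We take

- the points $(\langle x\rangle,\langle y\rangle)$ with $x\in[q]^k$ and $y\in[2M]^k$;
- the lines $t\mapsto\langle a\rangle t+\langle b\rangle+\theta^k$ with $a\in[q]^k$ and $b\in[M]^k$.

Then $n=(2Mq)^k$ and $m=(Mq)^k$ are both $\Theta(q^{3k})$. The signed height of a line above a point is $\langle a*x+b-y\rangle+r$, where $\theta^k\le r\le C\theta^k$ and $C=k^2q^2+1$. So no point lies on a line, and a point lies below a line exactly when $y\le a*x+b$ lexicographically.

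Call the pair *tight* if $y=a*x+b$. There are $mq^k$ tight pairs. To obtain general position, we finally perturb the points without changing their sides of the lines or the order of distinct abscissae. We calculate with the unperturbed coordinates.

*Bounding $\Phi$.* A *$j$-block* consists of the points that share the first $j$ digits of $x$. Each block is a node of the slab tree. Fix a $j$-block, and let $\bar x$ be its $j$ digits followed by zeros. Within this block, $a*x+b$ is determined as a function of $x$ by $a*\bar x+b\in[2M]^k$ and the first $k-j$ digits of $a$. The block thus has at most $(2M)^kq^{k-j}$ traces. All $q^j$ such blocks together have at most $n$.

A $j$-block has fewer than $q$ descendants that are larger than a $(j+1)$-block, and none has more traces than the block itself. Within a $k$-block the traces are nested, so a node $I$ there has at most $|P_I|+1$ of them. Hence

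$$\Phi(P,E)=O(kqn+n\log n)=O(n^{1+1/(3k)}).$$

*Bounding $\mu$.* Put $h=k/2$. We show that a biclique $(Q,F)$ has at most $2q^h(|Q|+|F|)$ tight pairs. We may assume that all lines of $F$ lie above $Q$, since the others have no tight pairs with $Q$.

For each $\ell\in F$, consider the $h$-blocks in which it has a tight pair with $Q$. Discard its pairs in the leftmost and rightmost of these blocks. This discards at most $2q^h|F|$ pairs.

Suppose that $(p,\ell)$ remains. Then $\ell$ is tight with points $p_1,p_2\in Q$ on either side of $p$, each at horizontal distance at least $\theta^{h-1}/2$. Let $\ell'\in F$ also be tight with $p$. The linear function $\ell'-\ell$ is at most $C\theta^k$ at $p$, and at least $-C\theta^k$ at $p_1$ and $p_2$. Its slope therefore has absolute value at most $4C\theta^{h+1}$.

For small $\theta$, the slope vectors of $\ell$ and $\ell'$ must then share their first $h$ digits. The remaining $h$ digits and the point $p$ determine $\ell'$. So $p$ has at most $q^h$ tight pairs with $F$, and at most $q^h|Q|$ pairs remain.

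A cover contains all tight pairs. Thus $\mu(P,E)\ge mq^{h}/2=\Omega(n^{7/6})$. ∎

*Proof of Theorem 5.* Combine Theorem 4 with Lemma 19. For the second claim, combine Theorem 18 with Lemma 20, choosing $k$ with $1/(3k)<\varepsilon$. ∎

The same construction with $k=1$ shows that the optimum can be large. There, a node consisting of two adjacent columns distinguishes all $m$ lines, so $\Phi(P,E)\ge mq/2$. By Theorem 8, witness networks of any depth need $\Omega(n^{4/3}/\log^3n)$ arcs on this input.

### 5.2 Comparing with semigroup programs

For line queries, Algorithm 1 never subtracts, and it combines weights from left to right. It therefore applies in both settings of Theorem 6.

*Proof of Theorem 6.* By Theorem 18, it suffices to bound $\Phi(P,E)$.

*Part 1.* There are $O(n\log n)$ pairs $(I,\tau)$ with $|\tau|\le1$. Any larger trace $\tau$ of $I$ is a contiguous subword of an answer. Descend from that answer through the program to a product $z=z'z''$ such that $z$ contains $\tau$ but neither factor does.

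The letters of $z$ in $P_I$ are exactly $\tau$, and $P_I$ contains the last letter of $z'$. Each multiplication thus accounts for $O(\log n)$ pairs $(I,\tau)$. Hence $\Phi(P,E)=O((n+s)\log n)$.

*Part 2.* We may assume $s\le nm$, since $\Phi(P,E)\le2nm$. Define roofs from the wires as in Definition 9. For a set $X$ of lines, let $U_I(X)$ be the set of all points of $P_I$ on or below some line of $X$. Lemma 12 holds for $U_I$ directly by linearity, and hence so does Lemma 13.

Let $p\in\tau_I(e)$. On a path from $p$ to $e$, take the first region without a corner in the slab of $I$, or $e$ itself if there is none. This gives a roof $\delta\le_Ie$ that passes on or above $p$. Therefore

$$\tau_I(e)=U_I(\{\delta\in\Gamma_I:\delta\le_Ie\}).$$

By Observation 14, this trace is spliced together from sets $U_I(X)$, with $X$ canonical, using at most $t=O(\log N)$ cuts.

Let $\Phi_j$ be the contribution of depth $j$ to $\Phi(P,E)$. Fix one such decomposition for each trace at depth $j$. Consider its restrictions to the descendants at depth $j+i$, for $1\le i\le k$. At most $t$ of these nodes have points on both sides of a cut. At every other node, the restriction is empty or is the restriction of some $U_I(X)$ with $X$ canonical.

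There are $O(s\log N)$ canonical sets at depth $j$, and each has at most $2^k$ such restrictions. Thus

$$\Phi_{j+i}\le t\,\Phi_j+O(n+2^ks\log N),\qquad \Phi_0\le m.$$

Choose $k=\lceil\sqrt{\log N\log\log N}\rceil$. Every depth is reached in $O(\log N/k)$ steps of this recurrence. Summing over the depths gives

$$\Phi(P,E)\le(N+s)\,2^{O(\sqrt{\log N\log\log N})}.\qquad∎$$

## References

1. P. Afshani, J. Barbay and T. M. Chan. Instance-optimal geometric algorithms. *Journal of the ACM* 64(1), 2017.
2. J. L. Bentley and J. B. Saxe. Decomposable searching problems I: Static-to-dynamic transformation. *Journal of Algorithms* 1(4), 1980.
3. M. L. Brady. A fast discrete approximation algorithm for the Radon transform. *SIAM Journal on Computing* 27(1), 1998.
4. T. M. Chan and D. W. Zheng. Hopcroft's problem, log\* shaving, 2D fractional cascading, and decision trees. *SODA*, 2022.
5. M. Charikar, E. Lehman, D. Liu, R. Panigrahy, M. Prabhakaran, A. Sahai and A. Shelat. The smallest grammar problem. *IEEE Transactions on Information Theory* 51(7), 2005.
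6. B. Chazelle. Lower bounds for off-line range searching. *Discrete & Computational Geometry* 17, 1997.
7. H. Edelsbrunner, L. Guibas, J. Hershberger, R. Seidel, M. Sharir, J. Snoeyink and E. Welzl. Implicitly representing arrangements of lines or segments. *Discrete & Computational Geometry* 4, 1989.
8. D. Eppstein, M. T. Goodrich, A. M. Illickan and C. A. To. Entropy-bounded computational geometry made easier and sensitive to sortedness. arXiv:2508.20489, 2025.
9. J. Erickson. New lower bounds for Hopcroft's problem. *Discrete & Computational Geometry* 16, 1996.
10. I. van der Hoog, E. Rotenberg and D. Rutschmann. A combinatorial proof of universal optimality for computing a planar convex hull. *ESA*, 2025. arXiv:2505.01194.
11. I. van der Hoog, E. Rotenberg and D. Rutschmann. Tight adaptive bounds for convex hulls. arXiv:2512.06559, 2025.
12. J. Matoušek. Range searching with efficient hierarchical cuttings. *Discrete & Computational Geometry* 10, 1993.
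13. M. H. Overmars and J. van Leeuwen. Maintenance of configurations in the plane. *Journal of Computer and System Sciences* 23(2), 1981.
14. N. Sarnak and R. E. Tarjan. Planar point location using persistent search trees. *Communications of the ACM* 29(7), 1986.
15. H. Wang. An optimal algorithm for computing many faces in line arrangements. arXiv:2603.04863, 2026.
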